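\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Witt}{\mathbb W}
\newcommand{\co}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ainf}{A_\mathrm{inf}}
\newcommand{\an}{\mathrm{an}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\begin{document}
\title[Ekedahl-Oort strata in period domains]{On the Ekedahl-Oort stratification of the Drinfeld and Hilbert period domains}
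\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the reduction of a special formal module, of any dimension and over any $p$-adic field, from its Hodge-Tate periods. This determines the Ekedahl-Oort strata of the corresponding period domain, and extends Howard's theorem on Shimura curves. We also determine the strata for Hilbert modular surfaces at unramified primes, and prove that in general the strata are locally closed. All results include $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime, and let $C$ be a complete algebraically closed extension of $\Q_p$, with valuation ring $\co$ and residue field $k=\co/\mathfrak m$.

\subsection{Ekedahl-Oort strata in period domains}\label{ss:intro}

By a theorem of Scholze and Weinstein \cite{SW13}, a $p$-divisible group $G$ over $\co$ is the same thing as a pair $(T,W)$, where $T=T_p(G)$ is a finite free $\Z_p$-module and $W\subset T\otimes_{\Z_p}C$ is a subspace, the Hodge-Tate filtration. The reduction $G_k$ is thus a function of $(T,W)$, and we would like to compute it.

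Fix $T$ together with an action of a finite $\Z_p$-algebra $\Delta$. By a \emph{period domain} we mean a closed subvariety $X$ of a Grassmannian of $T\otimes_{\Z_p} C$ whose points are $\Delta$-stable. Two points of $X(C)$ belong to the same \emph{Ekedahl-Oort stratum} if their group schemes $G_k[p]$ are $\Delta$-linearly isomorphic.

Howard \cite{How} introduced this partition. He computed it for a quaternionic Shimura curve over $\Q$ at an odd prime of bad reduction, and left three questions open: whether his description holds for $p=2$, whether anything similar can be done for Hilbert modular surfaces, and whether the partition has any geometric structure in general. For Shimura varieties of Hodge type with good reduction at $p\ge 5$, Andreatta \cite{And} later bounded the Ekedahl-Oort type in terms of the reduction of $W$ modulo $\mathfrak m$. That bound is an inequality, and does not determine the type.

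We extend Howard's theorem to division algebras of any degree $d$ and invariant $1/d$ over any $p$-adic field. We also answer his three questions, the second one at unramified primes.

\subsection{The Drinfeld period domain}\label{ss:intro drinfeld}

Let $E\subset C$ be a finite extension of $\Q_p$ with uniformizer $\pi$ and residue field $\F_q$, and normalize $\ord(\pi)=1$. For $d\ge2$ let $E_d\subset C$ be the unramified extension of $E$ of degree $d$, with Frobenius $\sigma$, and set
\[
\Delta=\co_{E_d}[\Pi],\qquad \Pi^d=\pi,\qquad \Pi x=\sigma(x)\Pi .
\]
Let $T=\Delta\lambda$ be free of rank one, and let $X$ parametrize the $\Delta$-stable subspaces $W\subset T\otimes_{\co_E}C$ of dimension $d$. The corresponding groups $G$ are Drinfeld's special formal $\Delta$-modules \cite{Dr}. Up to duality and passage to the adjoint group, these are all the cases in which there is only one Newton stratum \cite[\S 6.11]{Ko}.

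Such a $W$ is determined by its component in $T\otimes_{\co_{E_d}}C$, which is a line spanned by a vector $\sum_{i=0}^{d-1}\Pi^i\lambda\otimes w_i$. The \emph{periods} $w=(w_0:\dots:w_{d-1})$ identify $X(C)$ with $\PP^{d-1}(C)$. Define $w_i$ for all $i\in\Z$ by
\[
w_{i+d}=w_i/\pi .
\]
The \emph{Newton polygon} of $w$ is the lower convex hull of the points $(q^i,\ord(w_i))$. Let $I(w)\subset\Z$ be the set of indices of its vertices. This set is nonempty and stable under translation by $d\Z$.

Suppose $a<b$ are consecutive elements of $I(w)$, and put $n=b-a$. Choose $\gamma\in C$ with $\gamma^{q^n-1}=w_a/w_b$, and let $u_i\in k$ be the reduction of $\gamma^{q^i-1}w_{a+i}/w_a\in\co$. The \emph{residual polynomial} of this edge is
\[
R_a(Y)=Y+u_1Y^q+\dots+u_{n-1}Y^{q^{n-1}}+Y^{q^n}.
\]
It depends only on $a$ modulo $d$, and is well defined up to the equivalence $R(Y)\sim\zeta^{-1}R(\zeta Y)$ for $\zeta\in\F_{q^n}^\times$.

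\begin{bigtheorem}\label{big drinfeld}
For two points $w,w'\in X(C)$ the following are equivalent:
\begin{enumerate}
\item they lie in the same Ekedahl-Oort stratum;
\item the $p$-divisible groups $G_k$ and $G'_k$ are $\Delta$-linearly isomorphic;
\item $I(w)=I(w')$, and corresponding edges have equivalent residual polynomials.
\end{enumerate}
Every nonempty subset of $\Z/d\Z$ occurs as $I(w)$, with every choice of the coefficients $u_i$ on its edges.
\end{bigtheorem}

Theorem \ref{thm:recipe} gives the Dieudonn\'e module of $G_k$ itself in terms of the roots of the $R_a$.

\begin{example}\label{ex:curve}
Take $d=2$ and $w=(\tau:-1)$. All indices are vertices exactly when
\[
\frac1{q+1}<\ord(\tau)<\frac q{q+1},
\]
so this annulus is a stratum. If $\ord(\tau)\le 1/(q+1)$ the vertices are the even indices, and the class of $R_0$ is given by $u_1^{q+1}$, the reduction of $\pi/\tau^{q+1}$. If $\ord(\tau)\ge q/(q+1)$ the vertices are the odd indices, and the invariant is the reduction of $\tau^{q+1}/\pi^q$. For $E=\Q_p$ and $p>2$ these are the strata of \cite[Theorems B and C]{How}.
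\end{example}

The series $\sum w_iY^{q^i}$ comes from Lubin-Tate theory. The duality between the Lubin-Tate and Drinfeld towers identifies $X$ with the period space of Gross and Hopkins \cite{GH}, and Fargues \cite{Fa} described this duality on skeletons by means of Newton polygons. The part of Theorem \ref{big drinfeld} concerning $I(w)$ is a counterpart of his result. Our proof does not use the duality.

\subsection{The Hilbert modular period domain}\label{ss:intro hilbert}

At a split prime, the period domain of a Hilbert modular surface is a product of two copies of that of the modular curve, whose strata are $\PP^1(\Q_p)$ and its complement. We therefore consider an inert prime, and normalize $\ord(p)=1$.

Let $\Delta=\Z_{p^2}$, with embeddings $j_0,j_1:\Z_{p^2}\to\co$ indexed by $\Z/2\Z$, and let $T=\Z_{p^2}t'\oplus\Z_{p^2}t''$. A point
\[
\tau=(\tau_0,\tau_1)\in X(C)=\PP^1(C)\times\PP^1(C)
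\]
corresponds to the sum $W$ of the lines spanned by $t'-\tau_it''$ in $T\otimes_{j_i}C$. Through $(j_0,j_1)$ the set $\PP^1(\Q_{p^2})$ embeds in $X(C)$, and $K=\GL_2(\Z_{p^2})$ acts on $X(C)$.

The contravariant Dieudonn\'e module of $G_k$ splits as $D_0\oplus D_1$, with $\Z_{p^2}$ acting on $D_i$ through $j_i$. Set
\[
X_i=\{\tau\in X(C): F^2D_i\not\subset pD_i\}.
\]
This is the nonvanishing locus of a partial Hasse invariant of $G_k$. By \cite{GO,Mo} there are four strata: the ordinary locus $X_0\cap X_1$, the two sets $X_i\smallsetminus X_{i+1}$, and the superspecial locus, which is the complement of $X_0\cup X_1$.

For $x,y\in\PP^1(C)$, written in primitive homogeneous coordinates over $\co$, put $\langle x,y\rangle=\min\{1,\ord(x'y''-x''y')\}$. For $x,y\in\co$ this is $\min\{1,\ord(x-y)\}$. Let $s_i(\tau)=\langle\tau_i,\tau_i^{p^2}\rangle$, and define
\[
\mathcal R_i=\left\{\tau\in X(C):\ s_i(\tau)\le\frac1{p+1},\quad
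\langle\tau_{i+1},\tau_i^p\rangle\ge\frac{p\,(p-1+2s_i(\tau))}{p^2+1}\right\}.
\]
This set is $K$-stable, because the Frobenius of $\co/p$ interchanges $j_0$ and $j_1$. Let $\mathcal R_i^\natural$ be obtained from $\mathcal R_i$ by removing the points with $s_i(\tau)=1/(p+1)$ and $\ord(\tau_i)<0$.

\begin{bigtheorem}\label{big hilbert}
The ordinary stratum is $\PP^1(\Q_{p^2})$, and
\[
X_i\smallsetminus X_{i+1}=\mathcal R_i\ \cup\ \bigcup_{n\ge1}K\cdot p^n\mathcal R^\natural_{i+n},
\]
where $p^n$ multiplies both coordinates. All other points are superspecial.
\end{bigtheorem}

\subsection{General period domains}

Let $X$ be any period domain in the sense of \S\ref{ss:intro}, and let $X^\an$ be its Berkovich space. Each point of $X^\an$ determines a group scheme $G_{k'}[p]$ with $\Delta$-action over some algebraically closed field $k'\supset k$.

\begin{bigtheorem}\label{big general}
Let $H$ be the group scheme with $\Delta$-action attached to a point of $X(C)$. The locus in $X^\an$ where $G_{k'}[p]\iso H_{k'}$ is locally closed, and the locus where $G_{k'}[p]$ is a degeneration of $H$, in the sense of \S\ref{ss:general}, is open.
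\end{bigtheorem}

This is an analogue of the theorem of Caraiani and Scholze \cite{CS} on Newton strata. The stratum $\PP^1(\Q_p)$ of the modular curve shows that in general the strata cannot be cut out by finitely many inequalities. We have no explicit formulas beyond Theorems \ref{big drinfeld} and \ref{big hilbert}. In particular, Hilbert modular surfaces at ramified primes are covered only by Theorem \ref{big general}.

Like Howard, we compute with Breuil-Kisin-Fargues modules. He works with them modulo $p$, which recovers the periods only to limited precision. The main new step is to bound their higher Teichm\"uller coefficients, in Lemmas \ref{lem:coefficients} and \ref{lem:second}.

\subsection{Notation and conventions}

Witt vectors are denoted by $\Witt(\cdot)$, and Dieudonn\'e modules are contravariant. We normalize $\ord(\pi)=1$ in \S\ref{s:drinfeld} and \S\ref{ss:main drinfeld}, and $\ord(p)=1$ elsewhere.

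\section{Integral $p$-adic Hodge theory}

This section puts the classification of $p$-divisible groups over $\co$ in the form that we need. The hypothesis $p>2$ in \cite{How} is used to identify the integral Hodge filtration. We never use that identification.

\subsection{The ring $\Ainf$}\label{ss:ainf}

Let $C^\flat$ be the tilt of $C$, with valuation ring $\co^\flat$, residue field $k$, and multiplicative map $x\mapsto x^\sharp$ to $C$. Put $\ord(x)=\ord(x^\sharp)$ and fix $\varpi$ with $\varpi^\sharp=p$, so that $\sharp$ induces a ring isomorphism $\co^\flat/\varpi\iso\co/p$. The ring $\Ainf=\Witt(\co^\flat)$ has a bijective Frobenius $\varphi$, and a map $\theta:\Ainf\to\co$ with $\theta([x])=x^\sharp$ whose kernel is generated by $\xi=p-[\varpi]$.

We often use the following property of Witt vector arithmetic. For $c\in\R$ and $n\ge 1$, the elements $\sum p^i[\alpha_i]\in\Witt(C^\flat)$ with $\ord(\alpha_i)\ge c$ for all $i<n$ form an $\Ainf$-module. The same holds for ramified Witt vectors. Our estimates combine this with a simple observation.

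\begin{lemma}\label{lem:minimum}
Let $q>1$. If a periodic sequence of real numbers satisfies $q\epsilon_{j-1}\ge\min\{\epsilon_j,0\}$ for all $j$, then all $\epsilon_j\ge0$.
\end{lemma}

\begin{proof}
Apply the inequality with $\epsilon_{j-1}$ the smallest term.
\end{proof}

\subsection{Breuil-Kisin-Fargues modules}

Set $T^*=\Hom_{\Z_p}(T,\Ainf)$, with $\varphi$ acting on the values. Each $m\in T^*$ defines a linear form $\theta(m)$ on $T\otimes_{\Z_p}C$.

\begin{theorem}[Fargues, Scholze-Weinstein]\label{thm:BKF}
Subspaces $W\subset T\otimes_{\Z_p}C$ correspond bijectively, and functorially in $(T,W)$, to finite free $\Ainf$-submodules $M\subset T^*$ such that
\begin{equation}\label{BKF}
M\otimes\Witt(C^\flat)=T^*\otimes\Witt(C^\flat),\qquad \xi M\subset\varphi(M)\subset M.
\end{equation}
The correspondence has the following properties.
\begin{enumerate}
\item The forms $\theta(m)$ with $m\in M$ span the dual of $T\otimes_{\Z_p} C$, and
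\[
\varphi(M)=\{m\in M:\theta(m)(W)=0\}.
\]
\item The Dieudonn\'e module of $G_k$ is $\varphi(M)\otimes_{\Ainf}\Witt(k)$, with $F=\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is a change of normalization. By \cite[Theorems 14.1.1 and 14.4.1]{SW20}, pairs $(T,W)$ are equivalent to Breuil-Kisin-Fargues modules $P$ with $P\subset\varphi(P)\subset\varphi(\xi)^{-1}P$. Here $P\otimes\Witt(C^\flat)=T\otimes\Witt(C^\flat)$, and $P\otimes B_{\mathrm{dR}}^+$ is the lattice between $T\otimes B_{\mathrm{dR}}^+$ and $\xi^{-1}T\otimes B_{\mathrm{dR}}^+$ defined by $W$. By \cite[Corollary 14.4.4]{SW20}, the dual of $P\otimes\Witt(k)$ is the Dieudonn\'e module of $G_k$. Take $M=\varphi^{-1}(P^\vee)$, so that (\ref{BKF}) and (2) hold.

If $c$ is the least valuation among the first $n$ Teichm\"uller coefficients of the values of elements of $M$, then $\varphi(M)\subset M$ gives $pc\ge c$. Hence $M\subset T^*$. By \cite[Lemma 4.26]{BMS}, the modules $M$ and $T^*$ agree after inverting an element outside $\ker(\theta)$. It follows that $(M/\varphi(M))[1/p]=\Hom_C(W,C)$. Finally, $M/\varphi(M)$ has no $p$-torsion, because it is killed by $\xi$, the module $\varphi(M)$ is free, and $(p,\xi)$ is a regular sequence. This proves (1).
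\end{proof}

In particular $M/\varphi(M)$ is free over $\co$ of rank $\dim W$. The module $\overline M=M/pM$ is a lattice in $\Hom(T,C^\flat)$, and its determinant has valuation $\dim W/(p-1)$.

\subsection{Coefficients}\label{ss:coefficients}

Let $E$ be as in \S\ref{ss:intro drinfeld}, and let $E_0$ be its maximal unramified subfield, of degree $f$. The ring $A=\co_E\otimes_{\co_{E_0}}\Ainf$ consists of the series $\sum\pi^i[\alpha_i]$. It carries the Frobenius $\varphi_E=1\otimes\varphi^f$, and the kernel of $\theta:A\to\co$ is generated by $\xi_E=\pi-[\varpi_E]$, where $\varpi_E^\sharp=\pi$. Put $\breve\co=\co_E\otimes_{\co_{E_0}}\Witt(k)$.

Suppose that $T$ is an $\co_E$-module, and that $W$ lies in the summand $T\otimes_{\co_E}C$ of $T\otimes_{\Z_p}C$. The action of $\co_{E_0}$ splits $M$ into pieces $M^{(j)}$ indexed by $\Z/f\Z$, and likewise splits the Dieudonn\'e module $D$ of $G_k$. A generator of the inverse different of $E/E_0$ identifies $T^{*(0)}$ with $\Hom_{\co_E}(T,A)$. By Theorem \ref{thm:BKF}(1) we have $\varphi(M^{(j-1)})=M^{(j)}$ for $j\ne0$, and
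\[
N:=\varphi_E(M^{(0)})=\{m\in M^{(0)}:\theta(m)(W)=0\}\subset\Hom_{\co_E}(T,A).
\]
Thus $F:D^{(j)}\to D^{(j+1)}$ is bijective for $j\ne0$. The group $G_k$ with its $\co_E$-linear endomorphisms is therefore equivalent to the module $D^{(0)}=N\otimes_A\breve\co$ with the operator $\Phi=F^f$, whose image contains $\pi D^{(0)}$.

\begin{lemma}\label{lem:torsion}
The group scheme $G_k[p]$ with its $\co_E$-action determines, functorially, the module $D^{(0)}/\pi D^{(0)}$ with the operators $\Phi$ and $\pi\Phi^{-1}$.
\end{lemma}

\begin{proof}
Only $\pi\Phi^{-1}$ needs comment. If $E=E_0$, then $p\Phi^{-1}$ is the inverse of the bijection $F^{f-1}:D^{(1)}\to D^{(0)}$ followed by $V$. Otherwise $\pi^2$ divides $p$, and $\pi\Phi^{-1}x$ is congruent modulo $\pi$ to any $y$ with $\Phi y\equiv\pi x\pmod{\pi^2}$.
\end{proof}

\section{Bounding the Drinfeld periods}\label{s:drinfeld}

Throughout this section $G$ is the group attached to a point $w$ of the period domain of \S\ref{ss:intro drinfeld}, and $N$ is the module of \S\ref{ss:coefficients}.

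\subsection{A chain of lattices}

Embed $\co_{E_d}$ in $A$ compatibly with $\theta$, and let $\cN$ be the module of $E_d$-linear maps $T[1/\pi]\to A[1/\pi]$. It has a bijective $\varphi_E$-semilinear operator
\[
(Um)(t)=\varphi_E\big(m(\Pi^{-1}t)\big).
\]
For $i\in\Z$ let $e_i\in\cN$ send $\Pi^i\lambda$ to $1$, and kill $\Pi^{i'}\lambda$ for $i'\not\equiv i\pmod d$. Then
\[
e_{i-d}=\pi e_i,\qquad Ue_i=e_{i+1}.
\]
Every element of $\cN_j=\sum_{i\le j}Ae_i$ has a unique expansion $\sum_{i\le j}[\alpha_i]e_i$ with \emph{coefficients} $\alpha_i\in\co^\flat$.

Write $N=\bigoplus_{i\in\Z/d\Z}N_i$, where $N_i$ consists of the $m$ with $m(xt)=\sigma^i(x)m(t)$ for $x\in\co_{E_d}$. Both $\varphi_E$ and $m\mapsto m\circ\Pi$ send $N_i$ into $N_{i+1}$. The modules
\[
L_j=N_{j+1}\circ\Pi^{d-1-j}\subset\cN_j
\]
therefore satisfy $L_{j-1}\subset L_j$, $L_{j-d}=\pi L_j$ and $UL_{j-1}\subset L_j$. As each eigenspace of $\co_{E_d}$ in $W$ is a line,
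\begin{equation}\label{cokernel}
L_j/UL_{j-1}\iso A/\varphi_E(\xi_E).
\end{equation}
As $\theta(N)$ kills the $\Delta$-stable subspace $W$, we have the period relation
\begin{equation}\label{period relation}
\sum_{i\le j}[\alpha_i]e_i\in L_j\quad\Longrightarrow\quad\sum_{i\le j}w_i\alpha_i^\sharp=0 .
\end{equation}

The first condition in (\ref{BKF}) gives $N\cap pT^*=pN$. Since $p$ is a unit times a power of $\Pi$, it follows that $L_j\cap\cN_{j-1}=L_{j-1}$. So $L_j/L_{j-1}$ is a nonzero finitely generated submodule of $\cN_j/\cN_{j-1}=\co^\flat e_j$. Choose a generator $y_je_j$ and a lift $m_j\in L_j$, in such a way that $m_{j-d}=\pi m_j$. By Nakayama's lemma $m_j,\dots,m_{j-d+1}$ is a basis of $L_j$.

We have $Um_{j-1}\in[\beta_j]m_j+L_{j-1}$ with $\beta_j=y_{j-1}^q/y_j\in\co^\flat$, and hence
\begin{equation}\label{triangular}
UL_{j-1}\subset[\beta_j]L_j+L_{j-1}.
\end{equation}
Put
\[
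s_j=\ord(y_j),\qquad \rho_j=q^{-j}s_j,\qquad
\delta_j=\ord(\beta_j)=qs_{j-1}-s_j=q^j(\rho_{j-1}-\rho_j).
\]
The sequences $s_j$ and $\delta_j$ have period $d$. Modulo $\pi$, the matrix of $U:L_{j-1}\to L_j$ is triangular with diagonal entries $\beta_i$. So (\ref{cokernel}) gives
\begin{equation}\label{sum}
\sum_{j\bmod d}\delta_j=q,\qquad \sum_{j\bmod d}s_j=\frac q{q-1}.
\end{equation}
In particular the $\rho_j$ are positive and nonincreasing.

\subsection{Reduction to the residue field}

The lattices $D_j=L_j\otimes_A\breve\co$ form a chain in a $d$-dimensional vector space. Both $D_{j-1}$ and $UD_{j-1}$ have colength one in $D_j$. The chain with its operator $U$ is equivalent to $G_k$ with its $\Delta$-action: the $D_j$ are the eigenspaces of $\co_{E_d}$ in $D^{(0)}$, the inclusions give $\Pi$, and $U$ gives $\Phi$.

Following Drinfeld, call $j$ \emph{critical} if $UD_j=D_j$. This means that $\delta_{j+1}>0$, or equivalently that $\rho_j>\rho_{j+1}$. Critical indices exist by (\ref{sum}).

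Let $a<b$ be consecutive critical indices. Then $D_b/D_a$ is a $k$-vector space on which $U$ is bijective, so it equals $\Lambda_a\otimes_{\F_q}k$, where $\Lambda_a$ is the space of $U$-invariants. Let
\[
\chi:D_b/D_a\to D_b/D_{b-1}\iso k
\]
be the coefficient of $m_b$. For $a<j<b$ the map $U:D_j/D_{j-1}\to D_{j+1}/D_j$ is bijective. Hence, for $0\le i\le b-a$,
\begin{equation}\label{flag}
D_{b-i}/D_a=\{x:\chi(U^rx)=0\text{ for }0\le r<i\}.
\end{equation}
In particular $\chi$ embeds $\Lambda_a$ in $k$.

The first assertion below is Drinfeld's classification over $k$.

\begin{proposition}\label{prop:invariants}
The set of critical indices and the $k^\times$-homothety classes of the subspaces $\chi(\Lambda_a)\subset k$ determine $G_k$ with its $\Delta$-action. These invariants depend only on $G_k[p]$ with its $\Delta$-action.
\end{proposition}

\begin{proof}
The critical lattices are spanned by their $U$-invariants, which form a periodic chain of $\co_E$-lattices with graded pieces $\Lambda_a$. Given two groups with the same invariants, choose isomorphisms $\Lambda_a\iso\Lambda_a'$, periodically in $a$, which match $\chi$ and $\chi'$ up to scalars. Lifting bases extends them to an isomorphism of the two chains of $\co_E$-lattices. By (\ref{flag}) it matches the noncritical lattices as well.

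By Lemma \ref{lem:torsion}, the group scheme $G_k[p]$ determines the spaces $D_j/D_{j-d}$, together with the maps between them induced by inclusion, by $U$, and by $\pi U^{-1}$. It therefore determines the critical indices, the filtered spaces $D_b/D_a$, and the restriction of $U$ to the hyperplane $D_{b-1}/D_a$. It also determines
\[
U^{-1}:D_{a+1}/D_a\to D_b/D_a\subset D_{a+d}/D_a.
\]
The image of this map is a line complementary to the hyperplane, because $U$ raises the filtration degree of each nonzero element of $D_{b-1}/D_a$ by exactly one. So $U$ is determined on all of $D_b/D_a$.
\end{proof}

\subsection{Teichm\"uller coefficients}

We now bound all coefficients of the elements of $L_j$. This will let us extract the leading term of (\ref{period relation}).

\begin{lemma}\label{lem:coefficients}
If $\sum_{i\le j}[\alpha_i]e_i\in L_j$, then $\ord(\alpha_i)\ge q^i\rho_j$ for all $i$.
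\end{lemma}

\begin{proof}
Let $v_{j,t}$ be the least valuation of a coefficient $\alpha_i$, with $j-t\le i\le j$, of an element of $L_j$. It is periodic in $j$, and $v_{j,0}=s_j$. We show by induction on $t$ that $v_{j,t}\ge q^{-t}s_j$. For $t\ge1$, the inclusion (\ref{triangular}) gives
\[
qv_{j-1,t}\ge\min\{\delta_j+v_{j,t},\ v_{j-1,t-1}\}.
\]
Put $\epsilon_j=v_{j,t}-q^{-t}s_j$ and subtract $q^{1-t}s_{j-1}$ from both sides. The induction hypothesis yields
\[
q\epsilon_{j-1}\ge\min\{\epsilon_j+(1-q^{-t})\delta_j,\ 0\},
\]
and Lemma \ref{lem:minimum} applies.
\end{proof}

For $\rho>0$, the quantity $\ord(w_i)+q^i\rho$ tends to infinity as $i\to\pm\infty$. Let $S(\rho)$ be the finite set of indices at which it is minimal.

\begin{proposition}\label{prop:roots}
Let $a<b$ be consecutive critical indices. Put $\rho=\rho_b$ and $c=y_b^{q^{-b}}$, so that $\ord(c)=\rho$. Choose $\omega\in C$ whose valuation is the minimum of $\ord(w_i)+q^i\rho$, and let $\omega_i\in k$ be the reduction of $w_i(c^{q^i})^\sharp/\omega$. Then
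\[
\sum_{i\in S(\rho)}\omega_iz^{q^i}=0
\]
for every $z\in k$ with $z^{q^b}\in\chi(\Lambda_a)$.
\end{proposition}

\begin{proof}
Let $\cN^\rho$ be the set of $m=\sum[\alpha_i]e_i\in\cN$ with $\ord(\alpha_i)\ge q^i\rho$ for all $i$. For such an $m$, let $z_i(m)\in k$ be the reduction of $\alpha_i/c^{q^i}$. In a sum or a scalar multiple, the carries into the coefficient of $e_i$ come from larger indices, and have valuation at least $q^{i+1}\rho$. Hence $\cN^\rho$ is an $A$-module and $z_i:\cN^\rho\to k$ is $A$-linear. Moreover $U$ preserves $\cN^\rho$, and
\begin{equation}\label{shift}
z_{i+1}(Um)=z_i(m)^q .
\end{equation}
By Lemma \ref{lem:coefficients} we have $L_b\subset\cN^\rho$, and every $z_i$ kills $L_a$ because $\rho_a>\rho$. So the $z_i$ induce linear forms on $D_b/D_a$, with $z_b=\chi$.

Let $m\in L_b$ lift an element $\eta\in\Lambda_a$, and write $\chi(\eta)=z^{q^b}$. By (\ref{triangular}) we have $Um=[\beta_{b+1}]m'+m''$ with $m'\in L_{b+1}$ and $m''\in L_b$. As $\delta_{b+1}>0$, the element $m''$ lifts $U\eta=\eta$. By Lemma \ref{lem:coefficients}, the coefficient of $e_i$ in $[\beta_{b+1}]m'$ has valuation at least
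\[
\delta_{b+1}+q^i\rho_{b+1}=q^i\rho+(q^{b+1}-q^i)(\rho-\rho_{b+1}),
\]
which exceeds $q^i\rho$ when $i\le b$. Therefore $z_i(Um)=z_i(m'')=z_i(m)$ for $i\le b$. Together with (\ref{shift}) this gives $z_i(m)=z^{q^i}$ for $i\le b$, and then
\[
z_i(U^nm)=z^{q^i}\qquad\text{for }n\ge0\text{ and }i\le b+n .
\]
Take $n$ so large that $b+n\ge\max S(\rho)$. Apply (\ref{period relation}) to $U^nm\in L_{b+n}$, divide by $\omega$, and reduce modulo $\mathfrak m$.
\end{proof}

\section{Bounding the Hilbert periods}\label{s:hilbert}

In this section $G$ is the group attached to a point $\tau$ of the period domain of \S\ref{ss:intro hilbert}. Every statement remains true when the indices $0$ and $1$ are exchanged. Put
\[
q=p^2,\qquad \kappa=\frac1{p-1},\qquad \nu(s)=\frac{p-1+2s}{q+1}.
\]
The function $\nu$ is increasing, and $s-\nu(s)$ has the same sign as $s-1/(p+1)$. Note also that $p\,\nu(0)>1/(p+1)$ for every $p$.

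\subsection{A path in a tree}

Decompose $M=M_0\oplus M_1$ under $\Z_{p^2}$, and embed $M_i$ in $\Ainf^2$ by $m\mapsto(m',m'')=(m(t'),m(t''))$. By Theorem \ref{thm:BKF} we have $M_{i+1}/\varphi(M_i)\iso\co$, and
\begin{equation}\label{hilbert relation}
\theta\varphi(m')=\tau_{i+1}\,\theta\varphi(m'')\qquad\text{for }m\in M_i,
\end{equation}
with the usual meaning if $\tau_{i+1}=\infty$. Each lattice $\overline M_i\subset(\co^\flat)^2$ has determinant of valuation $\kappa$.

We use the tree of homothety classes of $\co^\flat$-lattices in $(C^\flat)^2$. The class of the lattice spanned by $(\gamma,1)$ and $(\beta,0)$ is identified with the disc
\[
B(\gamma,r)=\{z\in C^\flat:\ord(z-\gamma)\ge r\},\qquad r=\ord(\beta),
\]
and the points of $\PP^1(C^\flat)$ are ends. Let $o=B(0,0)$, let $|x|$ be the distance from $o$ to $x$, and let $(x|y)$ be the length of $[o,x]\cap[o,y]$. For discs in $\co^\flat$,
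\[
\big(B(\gamma,r)\,\big|\,B(\gamma',r')\big)=\min\{r,r',\ord(\gamma-\gamma')\}.
\]
We allow ends as arguments, and we freely use the inequality $(x|z)\ge\min\{(x|y),(y|z)\}$. The Frobenius $\varphi$ fixes $o$ and multiplies distances by $p$.

Let $y_i$ be the class of $\overline M_i$, and put $x_n=\varphi^n(y_n)$ for $n\in\Z$. Then $x_{n+2}=\varphi^2(x_n)$, and the distance from $x_n$ to $x_{n+1}$ is $p^n$. Writing $r_0=|x_0|$ and $r_1=|x_1|$, we get
\begin{equation}\label{distances}
r_0+r_1-2(x_0|x_1)=1,\qquad qr_0+r_1-2(x_1|x_2)=p .
\end{equation}

\begin{lemma}\label{lem:hasse}
We have $\tau\in X_0$ if and only if $x_0\in[o,x_1]$.
\end{lemma}

\begin{proof}
Since $D_0=\varphi(M_1)\otimes\Witt(k)$, the condition $\tau\in X_0$ says that $\varphi(\overline M_1)/\varphi^3(\overline M_1)$ is cyclic. This means that $x_2\in[x_1,x_3]$, or equivalently that $x_0\in[x_{-1},x_1]$. It remains to note that $x_0\notin[o,x_{-1}]$, since otherwise $r_1=q(r_0+1/p)>r_0+1$.
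\end{proof}

\subsection{Isogenies}

For $t\in T\smallsetminus pT$, let $a_i(t)$ be the valuation of the ideal $\overline M_i(t)\subset\co^\flat$, and put
\[
\delta_i(t)=p\,a_{i-1}(t)-a_i(t)\in[0,1].
\]
These are the \emph{partial degrees} of the subgroup of $G[p]$ generated by $t$, as used in the theory of canonical subgroups (compare \cite{GK}). The kernel of evaluation at $t$ on $\overline M_0\otimes C^\flat$ is an end $\varepsilon_t\in\PP^1(\F_q)$, with $\varepsilon_{t'}=0$ and $\varepsilon_{t''}=\infty$. For $i=0,1$ we have
\begin{equation}\label{degree}
p^i\delta_i(t)=\text{length of }[x_i,x_{i+1}]\cap[x_i,\varepsilon_t).
\end{equation}

Choose a basis $m_i,n_i$ of $M_i$ with $n_i(t)\in p\Ainf$, and let
\[
M_i^t=\{m\in M_i:m(t)\in p\Ainf\}=\Ainf\,pm_i\oplus\Ainf\,n_i .
\]
Put $T^t=T+\Z_{p^2}\,t/p$. The module $M^t=M_0^t\oplus M_1^t$ equals $M\cap(T^t)^*$ and satisfies (\ref{BKF}), so it is the module of $(T^t,W)$. Complete $t$ to a basis $t,t^*$ of $T$. Applying the same construction to $t^*\in T^t$ leads back to the lattice $T/p$.

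\begin{lemma}\label{lem:isogeny}
The partial degrees of $t^*\in T^t$ are $1-\delta_i(t)$. If both $\delta_i(t)>0$, or if both $\delta_i(t)<1$, then for each $j$ the pair $(T,W)$ lies in $X_j$ if and only if $(T^t,W)$ lies in $X_{j+1}$.
\end{lemma}

\begin{proof}
Modulo $p$, the ideal $M_i^t(t^*)$ is generated by $n_i(t^*)$. Comparing determinants shows that this has valuation $\kappa-a_i(t)$, which gives the first claim.

If both $\delta_i(t)>0$ then $\varphi$ vanishes on $(M/M^t)\otimes k$. Comparing colengths, $M^t\otimes\Witt(k)$ is the image of $\varphi$ on $M\otimes\Witt(k)$. So the two Dieudonn\'e modules are related by a semilinear bijection that commutes with $F$ and exchanges the indices. If both $\delta_i(t)<1$, apply this argument to $t^*$.
\end{proof}

\subsection{Approximating the periods}

The next lemma is the analogue of Lemma \ref{lem:coefficients}.

\begin{lemma}\label{lem:second}
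Suppose that $a_i(t)\le p/(q-1)$ for both $i$. If $m\in M_i$ and $m(t)\equiv[\alpha]+p[\beta]\pmod{p^2}$, then $\ord(\beta)\ge a_i(t)/q$.
\end{lemma}

\begin{proof}
We omit $t$ from $a_i(t)$ and $\delta_i(t)$. In the bases $m_i,n_i$ the map $\varphi:\overline M_{i-1}\to\overline M_i$ is triangular, with diagonal entries $\beta_i$ and $\beta_i'$ of valuations $\delta_i$ and $1-\delta_i$. Thus
\[
\varphi(M_{i-1})\subset[\beta_i]M_i+M_i^t,\qquad
\varphi(M_{i-1}^t)\subset[\beta_i']M_i^t+pM_i .
\]
Let $b_i$ be the least valuation among the first two Teichm\"uller coefficients of elements of $M_i(t)$, and define $c_i$ in the same way from $M_i^t(t)$. Both are finite, and the inclusions give
\[
pb_{i-1}\ge\min\{\delta_i+b_i,\ c_i\},\qquad pc_{i-1}\ge\min\{1-\delta_i+c_i,\ a_i\}.
\]
For $\epsilon_i=c_i-a_{i-1}/p$, the second inequality reads
\[
p\epsilon_{i-1}\ge\min\{\epsilon_i+1-(q-1)a_{i-1}/p,\ 0\}.
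\]
The hypothesis and Lemma \ref{lem:minimum} give $c_i\ge a_{i-1}/p$. For $\epsilon_i=b_i-a_i/q$, the first inequality then yields $p\epsilon_{i-1}\ge\min\{\epsilon_i+(1-1/q)\delta_i,\ 0\}$. Hence $b_i\ge a_i/q$.
\end{proof}

Choose $\zeta_i\in\PP^1(C^\flat)$ with $\zeta_i^\sharp=\tau_i$.

\begin{lemma}\label{lem:approx}
For both $i$ the following hold.
\begin{enumerate}
\item $(y_i|\zeta_{i+1}^{1/p})\ge|y_i|/2$.
\item Suppose that $y_0$ and $y_1$ are discs in $\co^\flat$, and that both numbers $h_j=(y_j|0)$ are at most $1/(p+1)$. Then
\[
(y_i|\zeta_{i+1}^{1/p})\ge\min\{|y_i|,\ \nu(h_i)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r=|y_i|>0$. After exchanging $t'$ and $t''$ in case (1) if necessary, we have $y_i=B(\gamma,r)$ with $\gamma\in\co^\flat$. Then
\[
a:=a_i(t'')=(\kappa-r)/2,\qquad a_i(t')=a+h_i .
\]
Choose $m\in M_i$ with reduction $(\alpha\gamma,\alpha)$, where $\ord(\alpha)=a$, and write
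\[
m'\equiv[\alpha\gamma]+p[\beta'],\qquad m''\equiv[\alpha]+p[\beta'']\pmod{p^2}.
\]
As $pa<p\kappa/2\le1$, the element $\theta\varphi(m'')$ has valuation $pa$. By (\ref{hilbert relation}),
\[
\big(\tau_{i+1}-(\gamma^\sharp)^p\big)\,\theta\varphi(m'')\equiv p\,(\beta'^\sharp)^p-p\,(\gamma^\sharp\beta''^\sharp)^p\pmod{p^2}.
\]
Hence $\ord(\tau_{i+1}-(\gamma^\sharp)^p)\ge1-pa\ge pr/2$. This bound is at most $1$, so it also holds for $\ord(\zeta_{i+1}-\gamma^p)$. This proves (1).

In case (2), for both $j$ we have $a_j(t'')\le a_j(t')\le(\kappa+h_j)/2\le p/(q-1)$. Lemma \ref{lem:second} gives $\ord(\beta')\ge(a+h_i)/q$ and $\ord(\beta'')\ge a/q$. As $\ord(\gamma)\ge h_i$,
\[
\ord\big(\tau_{i+1}-(\gamma^\sharp)^p\big)\ge1+\frac{a+h_i}p-pa
=p\cdot\frac{(q+1)\nu(h_i)+(q-1)r}{2q}.
\]
The right side is at least $p\min\{r,\nu(h_i)\}$. This last number is less than $1$, and we conclude as before.
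\end{proof}

\subsection{The case $\tau\in X_0$}

Suppose that $\tau\in X_0$. Choose the basis of $T$ so that $x_1=B(\gamma,r_1)$, where $\gamma\in\co^\flat$ reduces either to $0$ or to an element outside $\F_q$. In both cases $\ord(\gamma-\gamma^q)=\ord(\gamma)$.

\begin{proposition}\label{prop:forward}
With these assumptions, put $s=(x_1|x_2)$.
\begin{enumerate}
\item If $s\le1/(p+1)$, then $\tau\in\mathcal R_0$ and $s_0(\tau)=s$.
\item If $s>0$, then $\tau_0,\tau_1\in\mathfrak m$.
\item We have $\delta_0(t)=0$ and $\delta_1(t)<1$, unless $\varepsilon_t=0$ and $s\ge1/(p+1)$. In that case $\delta_0(t)=s-\nu(s)$ and $\delta_1(t)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hasse} we have $x_0=B(\gamma,r_0)$, and (\ref{distances}) becomes $r_1=r_0+1$ and $r_0=\nu(s)$. In particular $r_0>0$ and $qr_0>s$, so $x_2\notin[o,x_1]$. Since $x_2=B(\gamma^q,qr_0)$,
\[
s=\min\{r_1,\ord(\gamma)\}=(x_1|0).
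\]
Claim (2) now follows from Lemma \ref{lem:approx}(1).

If $s\le1/(p+1)$ then $\ord(\gamma)=s\le r_0$. Lemma \ref{lem:approx}(2) applies with $h_0=s$ and $h_1=s/p$, and gives
\[
\ord(\zeta_0-\gamma)\ge\min\{r_1,p\,\nu(0)\}>\frac1{p+1},\qquad \ord(\zeta_1^{1/p}-\gamma)\ge\nu(s).
\]
So $\ord(\zeta_0-\zeta_0^q)=s$ and $\ord(\zeta_1-\zeta_0^p)\ge p\,\nu(s)$, which proves (1).

By (\ref{degree}) we have $\delta_0(t)=\max\{0,(x_1|\varepsilon_t)-r_0\}$. Also $\delta_1(t)=1$ if and only if $x_2\in[x_1,\varepsilon_t)$. As $x_2\notin[o,x_1]$, this is equivalent to $x_2\in[o,\varepsilon_t)$. As $\varphi^2$ fixes $\varepsilon_t$, it is also equivalent to $x_0\in[o,\varepsilon_t)$, that is, to $(x_1|\varepsilon_t)\ge r_0$. Finally $(x_1|\varepsilon_t)$ equals $s$ if $\varepsilon_t=0$, and is zero otherwise. This proves (3).
\end{proof}

\subsection{The case $\tau\in\mathcal R_0$}

We now prove the converse of Proposition \ref{prop:forward}(1).

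\begin{proposition}\label{prop:converse}
If $\tau\in\mathcal R_0$, then $\tau\in X_0$ and $(x_1|x_2)\le1/(p+1)$.
\end{proposition}

\begin{proof}
Put $s=s_0(\tau)$. Choose the basis of $T$ so that $\tau_0\in\co$ reduces either to $0$ or to an element outside $\F_q$. Then $\zeta=\zeta_0$ satisfies
\[
(\zeta|0)=(\zeta|\zeta^q)=s,\qquad (\zeta|\zeta_1^{1/p})\ge\nu(s)\ge s .
\]
We first verify the hypotheses of Lemma \ref{lem:approx}(2). Part (1) of that lemma gives
\[
(x_1|\zeta)\ge r_1/2,\qquad (x_0|\zeta)\ge\min\{r_0/2,\nu(s)\},
\]
so $x_0$ and $x_1$ are discs in $\co^\flat$. Suppose that $r_1\le2s$. Then $2(x_0|x_1)\ge\min\{r_0,r_1\}$, and the first equation of (\ref{distances}) forces $\max\{r_0,r_1\}\ge1$. As $r_1\le2/3$ we get $r_0\ge1$, and then $p\ge qr_0-r_1\ge q-2/3$, which is false. Hence $(x_1|\zeta)>s$, and so
\begin{equation}\label{height}
(x_1|0)=(x_1|\zeta^q)=s.
\end{equation}
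Let $h=(x_0|0)$. If $h>s$, then $(x_0|x_1)=(x_1|x_2)=s$, and (\ref{distances}) gives $r_0=1/(p+1)$. Thus $h\le1/(p+1)$ in all cases.

Lemma \ref{lem:approx}(2) now gives
\[
(x_1|\zeta)\ge\min\{r_1,p\,\nu(0)\}\ge\min\{r_1,\nu(s)\},\qquad
(x_0|\zeta)\ge\min\{r_0,\nu(h),\nu(s)\}.
\]
If $h<\min\{r_0,s\}$, then $(x_0|\zeta)=h$ violates the second bound. So $h\ge s$ or $h=r_0$, and in either case $\nu(h)\ge\min\{r_0,\nu(s)\}$. Therefore
\begin{equation}\label{overlap}
(x_0|\zeta)\ge\min\{r_0,\nu(s)\},\qquad (x_0|x_1)\ge\min\{r_0,r_1,\nu(s)\}.
\end{equation}
Applying $\varphi^2$ to the first bound and using (\ref{height}), we find $s\ge\min\{(x_1|x_2),q\nu(s)\}$. Hence $(x_1|x_2)\le s$. Subtracting the equations (\ref{distances}) then gives
\[
(q-1)r_0+2(x_0|x_1)\le p-1+2s=(q+1)\nu(s).
\]
In particular $r_0<1$. Suppose that $(x_0|x_1)<r_0$. The last inequality gives $(x_0|x_1)<\nu(s)$, so $(x_0|x_1)=r_1$ by (\ref{overlap}). But then $r_0=1+r_1$ by (\ref{distances}), a contradiction. Thus $x_0\in[o,x_1]$, and Lemma \ref{lem:hasse} applies.
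\end{proof}

\section{The main results}

We now deduce the three theorems of the introduction.

\subsection{The Drinfeld strata}\label{ss:main drinfeld}

Keep the notation of \S\ref{s:drinfeld}. Together with (\ref{flag}), the next theorem describes the Dieudonn\'e module of $G_k$ completely.

\begin{theorem}\label{thm:recipe}
The set of critical indices is $I(w)$. If $a<b$ are consecutive critical indices, then $\chi(\Lambda_a)$ is homothetic to
\[
\{Y^{q^{b-a}}: Y\in k,\ R_a(Y)=0\}.
\]
\end{theorem}

\begin{proof}
Call $\max S(\rho)-\min S(\rho)$ the \emph{width} of $\rho$. It is positive exactly when the Newton polygon has an edge of slope $-\rho$. Since $S(q^{-d}\rho)=S(\rho)+d$, the widths add up to $d$ as $\rho$ runs over $\R_{>0}/q^{d\Z}$.

The additive equation of Proposition \ref{prop:roots} has at least $q^{b-a}$ solutions, so $\rho_b$ has width at least $b-a$. As $b$ runs over the critical indices modulo $d$, the $\rho_b$ are distinct modulo $q^{d\Z}$, and the numbers $b-a$ add up to $d$. Hence $\rho_b$ has width exactly $b-a$, and there are no other edges.

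Consequently there is an integer $t$, independent of $b$, such that the edge of slope $-\rho_b$ joins the indices $a+t$ and $b+t$. Over one period the polygon drops by $\ord(\pi)=1$. Using $\rho_{a+1}=\dots=\rho_b$ and (\ref{sum}), we get
\[
1=\sum\rho_b(q^{b+t}-q^{a+t})=q^t\sum_{j\bmod d}\rho_j(q^j-q^{j-1})=q^t\cdot\frac{q-1}q\sum_{j\bmod d}s_j=q^t .
\]
So $t=0$, which is the first claim.

The element $\gamma$ used to define $R_a$ has valuation $q^a\rho_b$. Let $u\in k^\times$ be the reduction of $(c^{q^a})^\sharp/\gamma$. With $\omega=w_a\gamma$, the equation of Proposition \ref{prop:roots} reads $R_a(uz^{q^a})=0$. The second claim follows by counting roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big drinfeld}]
Two residual polynomials of degree $q^n$ have homothetic sets of roots if and only if they are equivalent, because both are monic with linear coefficient $1$. The equivalence of (1), (2) and (3) therefore follows from Theorem \ref{thm:recipe} and Proposition \ref{prop:invariants}.

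Given a nonempty $d$-periodic set $I$, choose $w_i$ of valuation $-i/d$ for $i\in I$. The points $(q^i,-i/d)$ lie on a strictly convex curve. For $a<a+i<b$, take $w_{a+i}$ to be $w_a\gamma^{1-q^i}$ times any lift of the desired $u_i$. These further points lie on or above the edges, so $I(w)=I$ and the residual polynomials are as prescribed.
\end{proof}

\begin{remark}
Let $E=\Q_p$ and $d=2$. The group $G_k$ is superspecial if and only if $F^2D=pD$, that is, if and only if $U^2$ preserves every $D_j$. By (\ref{flag}) this holds if and only if both indices are critical or $\chi(\Lambda_a)$ is homothetic to $\F_{p^2}$. The latter means that $u_1=0$. By Example \ref{ex:curve}, the superspecial locus is therefore
\[
\ord(\tau)\notin\left\{\frac1{p+1},\frac p{p+1}\right\}.
\]
So both main theorems of \cite{How} hold for $p=2$.
\end{remark}

\subsection{The Hilbert strata}

Keep the notation of \S\ref{s:hilbert}. By Propositions \ref{prop:forward} and \ref{prop:converse}, a point $\tau\in X_i$ is of exactly one of two kinds.
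\begin{itemize}
\item \emph{First kind:} $\tau\in\mathcal R_i$. No $t$ has two positive partial degrees. Both partial degrees of $t$ are less than $1$, except precisely when $s_i(\tau)=1/(p+1)$ and $\tau$ reduces to the point defined by $t$.
\item \emph{Second kind:} there is one \emph{distinguished} line in $T/pT$ whose partial degrees are both positive, one of them being $1$. The point $\tau$ reduces to the point defined by this line. Every other line has both partial degrees less than $1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{big hilbert}]
The group $G$ is ordinary if and only if $W$ is defined over $\Q_p$, that is, if and only if $\tau\in\PP^1(\Q_{p^2})$. For the remaining claim, note that the lattice
\[
T_n=\Z_{p^2}\,p^{-n}t'\oplus\Z_{p^2}\,t'',
\]
with the same subspace $W$, has period $p^{-n}\tau$.

The sets $\mathcal R_j$ do not meet $\PP^1(\Q_{p^2})$, so the right side of the asserted equality contains no ordinary point. By Proposition \ref{prop:converse} we have $\mathcal R_i\subset X_i$. Suppose that $p^{-n}\tau\in\mathcal R^\natural_{i+n}$ with $n\ge1$. Then $T_n$ lies in $X_{i+n}$, and both partial degrees of $t''\in T_n$ are less than $1$. By Lemma \ref{lem:isogeny}, $T_{n-1}$ lies in $X_{i+n-1}$, and both partial degrees of $p^{1-n}t'\in T_{n-1}$ are positive. So $T_{n-1}$ is of the second kind, and both partial degrees of $t''\in T_{n-1}$ are again less than $1$. Repeating the argument gives $\tau\in X_i$. As $X_i$ is $K$-stable, this proves one inclusion.

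Conversely, let $\tau\in X_i$ be nonordinary. As long as the current lattice is of the second kind, replace it by $T^t$, where $t$ spans the distinguished line. By Lemma \ref{lem:isogeny}, the $n$-th lattice lies in $X_{i+n}$. The process never steps back, because $t^*$ has a partial degree equal to $0$. So, for a suitable basis of $T$, the lattices produced are $T_0,T_1,T_2,\dots$.

If the process never stopped, then $p^{-n}\tau$ would have coordinates in $\mathfrak m$ for all $n$, and $\tau=(0,0)$ would be ordinary. So some $T_n$ is of the first kind, and $p^{-n}\tau\in\mathcal R_{i+n}$. If $n\ge1$, then both partial degrees of $t''\in T_n$ are less than $1$ by Lemma \ref{lem:isogeny}. This says that $p^{-n}\tau\in\mathcal R^\natural_{i+n}$.
\end{proof}

\subsection{Local closedness}\label{ss:general}

Let $X$ be any period domain, parametrizing subspaces of dimension $d$, and let $h$ be the rank of $T$. In a basis, the Dieudonn\'e module of $G_k[p]$ is described by the matrices $B$ and $B'$ of the linearizations of $F$ and $V$, and the matrices $\iota$ of finitely many generators of $\Delta$. Let $\mathcal S$ be the affine space over $k$ of all such tuples of matrices, with $g\in\GL_h$ acting by
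\[
(B,B',\iota)\mapsto\big(g^{-1}Bg^{(p)},\ (g^{(p)})^{-1}B'g,\ g^{-1}\iota g\big).
\]
Over any algebraically closed $k'\supset k$, isomorphism classes correspond to orbits. A \emph{degeneration} of $H$ is a group scheme whose orbit lies in the Zariski closure of the orbit of $H$.

The following argument uses products of valuation rings, a device borrowed from \cite{SW20} and \cite{Gl}.

\begin{proposition}\label{prop:closed}
If $\mathcal S'\subset\mathcal S$ is open and $\GL_h$-stable, then the set $Z$ of points of $X^\an$ whose orbit lies in $\mathcal S'$ is closed.
\end{proposition}

\begin{proof}
Let $x$ lie in the closure of $Z$, and choose an ultrafilter on $Z$ converging to $x$. Represent each $z\in Z$ by a subspace $W_z$ over a complete algebraically closed field $C_z\supset C$. Let $C'$ be the ring of bounded families in $\prod C_z$, modulo the families tending to zero along the ultrafilter. It is a complete algebraically closed extension of $C$. The map $\prod\co_{C_z}\to\co_{C'}$ sends $(a_z)$ to an element of valuation $\lim\ord(a_z)$, and it induces a map
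\[
\prod\Ainf(C_z)\to\Ainf(C')
\]
compatible with $\varphi$ and $\theta$. The direct summands $W_z\cap(T\otimes\co_{C_z})$ define a subspace $W'\subset T\otimes C'$. Its Pl\"ucker coordinates show that it represents $x$.

Let the columns of $Y_z$ be a basis of the module $M_z$ of Theorem \ref{thm:BKF}. There are integral matrices $B_z$ and $B_z'$ with $\varphi(Y_z)=Y_zB_z$ and $B_zB_z'=\xi$, and integral matrices $\iota_z$ giving the action of $\Delta$. Let $Y,B,B',\iota$ be their images over $\Ainf(C')$.

Modulo $p$, every $\det(Y_z)$ has valuation $d/(p-1)$, and hence so does $\det(Y)$. The columns of $Y$ therefore span a module satisfying (\ref{BKF}), which corresponds to a subspace of dimension $d$. This subspace is the annihilator of $\theta\varphi(Y)$, so it contains $W'$ and must equal it. Thus the orbit of $x$ is that of the reduction of $\varphi(B,B',\iota)$.

Choose finitely many equations for $\mathcal S\smallsetminus\mathcal S'$, and lift their coefficients to $\co^\flat$. For each $z$, one of them takes a unit value on $\varphi(B_z,B'_z,\iota_z)$ modulo $p$. A single equation does so for all $z$ in some member of the ultrafilter, and it then takes a unit value on $\varphi(B,B',\iota)$ modulo $p$. Hence $x\in Z$.
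\end{proof}

\begin{proof}[Proof of Theorem \ref{big general}]
The orbit $\Omega$ of $H$ is open in its closure $\overline\Omega$. By Proposition \ref{prop:closed}, the preimages in $X^\an$ of the closed sets $\overline\Omega$ and $\overline\Omega\smallsetminus\Omega$ are open. The first is the locus of degenerations of $H$, and their difference is the locus where $G_{k'}[p]\iso H_{k'}$.
\end{proof}

\end{document}
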